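\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\vvert}{|\!|\!|}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\def\P{{\mathcal P}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[Eigenvalues of linearly recurrent systems]
{A short proof of the eigenvalue conditions for linearly recurrent
dynamical Cantor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37B05; Secondary: 37A30, 37B20}
\keywords{eigenvalues, linear recurrence, Kakutani-Rokhlin partitions}

\begin{abstract}
Cortez, Durand, Host and Maass attached to a linearly recurrent Cantor
system and a complex number $\lambda$ a sequence which is square summable
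if $\lambda$ is an eigenvalue, and whose summability makes $\lambda$ a
continuous eigenvalue. We give a short proof of their theorem. Square
summability is obtained by integrating the eigenfunction over the base of
the towers in two ways and applying the triangle inequality. Neither
martingales nor ergodicity are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,T)$ be a linearly recurrent Cantor system, described by towers of
heights $h_k(n)$, and let $\lambda$ be a complex number of modulus $1$.
How close to $1$ must the powers $\lambda^{h_k(n)}$ be for $\lambda$ to be
an eigenvalue? The answer involves the numbers
$\delta_n=\max_k|\lambda^{h_k(n)}-1|$. Following the work of Host on
substitutions \cite{Ho}, Cortez, Durand, Host and Maass proved that every
measure-theoretical eigenvalue satisfies $\sum\delta_n^2<\infty$, and that
a continuous eigenfunction exists as soon as $\sum\delta_n<\infty$
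\cite[Theorem 10]{CDHM}. Both converses were later established in
\cite{BDM1}. Related conditions are known for interval exchanges \cite{Ve},
finite rank systems \cite{BDM2,DFM} and $S$-adic subshifts \cite{BCY}.

In this note we prove the theorem of \cite{CDHM} again. Its difficult half
is the necessary condition. The original proof studies the martingale of
conditional expectations of an eigenfunction of constant modulus. It uses
the orthogonality of the increments, compares the values of the martingale
on different towers, and bounds all these values away from $0$ by
martingale convergence. It then recovers the heights from differences of
visit times.

We replace these steps by one inequality. Let $a_n$ be the largest modulus
of the average of a bounded eigenfunction over an atom of the $n$-th
partition. We show that
$$
a_{n-2}\leq(1-c\,\delta_n^2)\,a_n
$$
for a constant $c>0$. As $(a_n)$ is nondecreasing, bounded and not
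identically zero, $\sum\delta_n^2$ converges.

The idea that each generation of towers costs a factor of this form,
through the loss in the triangle inequality, is not ours. It is the core of
the estimates of Bufetov and Solomyak for twisted Birkhoff sums
(\cite[Section 3]{BS1}, see also \cite{BS2}), which they compare with the
eigenvalue criterion for substitutions. They find the cancellation in a
matrix Riesz product, using a return word which occurs inside every tower,
and then pass to arbitrary orbit segments and to spectral measures. Here
the estimate is made on the eigenfunction itself, and the cancellation
comes from Equation~\eqref{eq:twoways} below, which displays all the
heights at once. No return word, Birkhoff sum or spectral measure appears.

Section~\ref{sec:def} contains the definitions and the elementary facts
about towers that we need, with their proofs. The theorem is proved in
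Section~\ref{sec:cond}. For the sufficient condition we keep the
construction of \cite{CDHM}, which takes only a few lines. In
Section~\ref{sec:appl} we recall how the theorem gives the continuity of
eigenvalues.

\section{Definitions and preliminaries}
\label{sec:def}

\subsection{Eigenvalues}

Throughout, $T$ is a minimal homeomorphism of a Cantor space $X$ and $\mu$
is any $T$-invariant Borel probability measure. By minimality, nonempty
open sets have positive measure. We call $\lambda\in\CC$ an
\emph{eigenvalue} of $(X,T,\mu)$ if the equation $f\circ T=\lambda f$ has a
nonzero solution in $L^2(\mu)$, and a \emph{continuous eigenvalue} if it
has a nonzero continuous solution. In both cases $|\lambda|=1$.

\subsection{Towers and linear recurrence}

We work with partitions of $X$ into nonempty clopen sets, called
\emph{atoms}, of the form
$$
\P(n)=\{T^{-j}B_k(n);\ 1\leq k\leq C(n),\ 0\leq j<h_k(n)\},\qquad n\in\NN,
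$$
with $\P(0)=\{X\}$. The atoms with a given index $k$ form a \emph{tower} of
\emph{height} $h_k(n)$, and $B(n)=\bigcup_kB_k(n)$ is the \emph{base} of
$\P(n)$.

\begin{defi}[\cite{CDHM}]
The system $(X,T)$ is \emph{linearly recurrent}, with constant $L$, if such
partitions can be chosen so that, for all $n\in\NN$, $1\leq k\leq C(n)$ and
$1\leq l\leq C(n+1)$:
\begin{itemize}
\item[\bf(KR1)] $B(n+1)\subset B(n)$;
\item[\bf(KR2)] $\P(n+1)$ refines $\P(n)$;
\item[\bf(KR3)] the bases have exactly one point in common;
\item[\bf(KR4)] the atoms of all the partitions generate the topology;
\item[\bf(KR5)] $T^{-j}B_l(n+1)\subset B_k(n)$ for some $0\leq j<h_l(n+1)$;
\item[\bf(KR6)] $B(n+1)\subset B_1(n)$;
\item[\bf(LR)] $h_l(n+1)\leq L\,h_k(n)$.
\end{itemize}
\end{defi}

We fix such a system and such partitions for the rest of the note. The
measure $\mu$ is in fact unique \cite{CDHM}, but we do not use this.

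\subsection{Elementary properties of the towers}

The two partitions $\P(n)$ and $T^{-1}\P(n)$ share the sets $T^{-j}B_k(n)$
with $0<j<h_k(n)$. Their remaining sets must cover the same part of $X$,
that is,
\begin{equation}
\label{eq:base}
B(n)=\bigsqcup_k B_k(n)=\bigsqcup_k T^{-h_k(n)}B_k(n)\ .
\end{equation}
In particular, along any orbit, a visit to $B_k(n)$ comes exactly $h_k(n)$
steps after the previous visit to $B(n)$.

For $n\geq1$ let $m_{l,k}(n)$ be the number of atoms of the $l$-th tower of
$\P(n)$ which lie in $B_k(n-1)$; it is positive by (KR5). The backward
orbit of a point of $B_l(n)$ is in $B(n)\subset B(n-1)$ at times $0$ and
$h_l(n)$. Cutting it at its visits to $B(n-1)$ gives
\begin{equation}
\label{eq:heights}
h_l(n)=\sum_k m_{l,k}(n)\,h_k(n-1)\ .
\end{equation}

\begin{lemma}
\label{lem:towers}
Let $n\geq2$, $1\leq i\leq C(n-2)$ and $A=B_i(n-2)$. Then:
\begin{enumerate}
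\item $A=T^{-j}B(n)\sqcup E$, where $j\in\NN$ and $E$ is a (possibly empty)
union of atoms of $\P(n)$;
\item $\mu(A)\leq L^3\mu(B_k(n))$ for $1\leq k\leq C(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (KR5) and (KR6) there is $0\leq j<h_1(n-1)$ with
$T^{-j}B(n)\subset T^{-j}B_1(n-1)\subset A$. By
Equation~\eqref{eq:heights} we have $j<h_l(n)$ for every $l$, so
$T^{-j}B(n)$ is a union of atoms of $\P(n)$. So is $A$, by (KR2), and (1)
follows.

By (KR5), $B_k(n)$ contains an atom of each tower of $\P(n+1)$, hence
$\sum_l\mu(B_l(n+1))\leq\mu(B_k(n))$. Using (LR) three times we obtain
$$
h_i(n-2)\,\mu(A)\leq1=\sum_lh_l(n+1)\,\mu(B_l(n+1))
\leq L^3h_i(n-2)\,\mu(B_k(n))\ ,
$$
which is (2).
\end{proof}

\section{Two conditions on eigenvalues}
\label{sec:cond}

In this section $\lambda$ is a complex number of modulus $1$ and
$$
\delta_n=\max_{1\leq k\leq C(n)}|\lambda^{h_k(n)}-1|\ .
$$

\begin{prop}
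\label{prop:suff}
If $\sum_n\delta_n<\infty$, then $\lambda$ is a continuous eigenvalue.
\end{prop}

\begin{proof}
Let $r_n(x)=\min\{j\geq0;\ T^jx\in B(n)\}$ and $f_n=\lambda^{-r_n}$. These
functions are constant on the atoms of $\P(n)$, hence continuous.

The orbit of $x$ visits $B(n)$ at the times $r_n(x)\leq r_{n+1}(x)$, so
their difference is a sum of heights of $\P(n)$. This sum has at most $L$
terms, because $r_{n+1}(x)<L\min_kh_k(n)$ by (LR). Likewise
$r_n(Tx)+1-r_n(x)$ is a height of $\P(n)$ if $x\in B(n)$, and is $0$
otherwise. Therefore
$$
\|f_{n+1}-f_n\|_\infty\leq L\delta_n
\quad\text{and}\quad
\|f_n\circ T-\lambda f_n\|_\infty\leq\delta_n\ .
$$
By the first bound $(f_n)$ converges uniformly to a continuous function $f$
of modulus $1$, and by the second $f\circ T=\lambda f$.
\end{proof}

\begin{prop}
\label{prop:nec}
If $\lambda$ is an eigenvalue, then $\sum_n\delta_n^2<\infty$.
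\end{prop}

\begin{proof}
Let $f$ be an eigenfunction. Dividing it by the invariant function $|f|$
where the latter is not zero, we may assume $|f|\leq1$. The complex measure
$\nu(E)=\int_Ef\,d\mu$ is nonzero and satisfies
$\nu(T^{-j}E)=\lambda^{-j}\nu(E)$. We put
$$
a_n=\max_{1\leq k\leq C(n)}\frac{|\nu(B_k(n))|}{\mu(B_k(n))}\ ,
$$
so that $|\nu(E)|\leq a_n\mu(E)$ whenever $E$ is a union of atoms of
$\P(n)$. In particular $a_n\leq a_{n+1}\leq1$. By (KR4), $\nu$ cannot
vanish on all the atoms, hence $a_p>0$ for some $p\geq2$.

Let $n\geq p$. We compute $\nu(B(n))$ from each of the two decompositions
in \eqref{eq:base} and take the mean:
\begin{equation}
\label{eq:twoways}
\nu(B(n))=\sum_k\frac{1+\lambda^{-h_k(n)}}2\ \nu(B_k(n))\ .
\end{equation}
For $|z|=1$ we have $|1+z|/2=(1-|1-z|^2/4)^{1/2}\leq1-|1-z|^2/8$. Thus
$$
|\nu(B(n))|\leq
a_n\Bigl(\mu(B(n))-\frac{\delta_n^2}8\min_k\mu(B_k(n))\Bigr)\ .
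$$
Now choose $A=B_i(n-2)$ which attains the maximum $a_{n-2}$, and write
$A=T^{-j}B(n)\sqcup E$ as in Lemma~\ref{lem:towers}(1). By part (2) of this
lemma,
$$
a_{n-2}\,\mu(A)=|\nu(A)|\leq|\nu(B(n))|+a_n\mu(E)
\leq a_n\Bigl(1-\frac{\delta_n^2}{8L^3}\Bigr)\mu(A)\ .
$$
Hence $a_p\delta_n^2\leq a_n\delta_n^2\leq8L^3(a_n-a_{n-2})$. The
right-hand side telescopes, and we get
$\sum_{n\geq p}\delta_n^2\leq16L^3/a_p$.
\end{proof}

It remains to put these two results in the matrix form used in \cite{CDHM}.

\medskip

{\bf Notation.}
Let $M(n)$ be the matrix $(m_{l,k}(n))$ and $H(n)$ the column of heights of
$\P(n)$. We set $P(n,m)=M(n)\cdots M(m+1)$ and $P(n)=P(n,1)$, an empty
product being the identity. For $V\in\RR^d$, $\|V\|$ is the maximum norm
and $\vvert V\vvert$ is the distance from $V$ to $\ZZ^d$ in this norm.

\begin{theo}[Cortez, Durand, Host, Maass]
\label{th:main}
For every real number $\alpha$, with $\lambda=\exp(2i\pi\alpha)$:
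\begin{enumerate}
\item the condition
$\displaystyle\sum_{n\geq1}\vvert\alpha P(n)H(1)\vvert^2<\infty$
is necessary for $\lambda$ to be an eigenvalue of $(X,T,\mu)$;
\item the condition
$\displaystyle\sum_{n\geq1}\vvert\alpha P(n)H(1)\vvert<\infty$
is sufficient for $\lambda$ to be a continuous eigenvalue of $(X,T,\mu)$.
\end{enumerate}
\end{theo}

\begin{proof}
Equation~\eqref{eq:heights} gives $P(n)H(1)=H(n)$, and comparing chords
with arcs on the unit circle gives
$4\vvert\alpha H(n)\vvert\leq\delta_n\leq2\pi\vvert\alpha H(n)\vvert$.
So (1) is Proposition~\ref{prop:nec} and (2) is
Proposition~\ref{prop:suff}.
\end{proof}

\section{Systems with only continuous eigenvalues}
\label{sec:appl}

We end with the use made of Theorem~\ref{th:main} in \cite{CDHM}. The
argument of this section is taken from that paper.

\begin{coro}
Suppose that $\sum_{n>m}\|P(n,m)v\|<\infty$ for all $m\geq1$ and
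$v\in\RR^{C(m)}$ such that $P(n,m)v\to0$ as $n\to\infty$. Then all the
eigenvalues of $(X,T,\mu)$ are continuous.
\end{coro}

\begin{proof}
Let $\exp(2i\pi\alpha)$ be an eigenvalue. Write $\alpha H(n)=w_n+v_n$, with
$w_n$ an integer vector and $\|v_n\|=\vvert\alpha H(n)\vvert$. By
Theorem~\ref{th:main}(1), $\|v_n\|\to0$. The row sums of the matrices
$M(n)$ are at most $L$, by \eqref{eq:heights} and (LR). Hence the integer
vector
$$
v_{n+1}-M(n+1)v_n=M(n+1)w_n-w_{n+1}
$$
tends to $0$, and vanishes from some index $m\geq1$ on. Then
$v_n=P(n,m)v_m$ for $n>m$, so $\sum\|v_n\|<\infty$ and
Theorem~\ref{th:main}(2) applies.
\end{proof}

The hypothesis holds when all the limits $\lim_n\frac1n\log\|P(n,m)v\|$
exist in $[-\infty,+\infty)$ and are nonzero, because convergence to $0$ is
then exponential. This is what the hyperbolicity assumption of
\cite[Section 5]{CDHM} requires of almost every system in a random family.

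\begin{thebibliography}{CDHM}

\bibitem[BCY]{BCY}
V. Berth\'e, P. Cecchi Bernales, R. Yassawi,
{\it Coboundaries and eigenvalues of finitary $S$-adic systems},
arXiv:2202.07270.

\bibitem[BDM1]{BDM1}
X. Bressaud, F. Durand, A. Maass,
{\it Necessary and sufficient conditions to be an eigenvalue for linearly
recurrent dynamical Cantor systems},
J. London Math. Soc. (2) {\bf 72} (2005), 799--816; arXiv:0801.4619.

\bibitem[BDM2]{BDM2}
X. Bressaud, F. Durand, A. Maass,
{\it On the eigenvalues of finite rank Bratteli--Vershik dynamical systems},
Ergodic Theory Dynam. Systems {\bf 30} (2010), 639--664.

\bibitem[BS1]{BS1}
A. I. Bufetov, B. Solomyak,
{\it On the modulus of continuity for spectral measures in substitution
dynamics},
Adv. Math. {\bf 260} (2014), 84--129; arXiv:1305.7373.

\bibitem[BS2]{BS2}
A. I. Bufetov, B. Solomyak,
{\it H\"older regularity for the spectrum of translation flows},
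J. \'Ec. polytech. Math. {\bf 8} (2021), 279--310; arXiv:1908.09347.

\bibitem[CDHM]{CDHM}
M. I. Cortez, F. Durand, B. Host, A. Maass,
{\it Continuous and measurable eigenfunctions of linearly recurrent
dynamical Cantor systems},
J. London Math. Soc. (2) {\bf 67} (2003), 790--804; arXiv:0801.4616.
Statements are numbered as in the arXiv version.

\bibitem[DFM]{DFM}
F. Durand, A. Frank, A. Maass,
{\it Eigenvalues of minimal Cantor systems},
J. Eur. Math. Soc. {\bf 21} (2019), 727--775; arXiv:1504.00067.

\bibitem[Ho]{Ho}
B. Host,
{\it Valeurs propres des syst\`emes dynamiques d\'efinis par des
substitutions de longueur variable},
Ergodic Theory Dynam. Systems {\bf 6} (1986), 529--540.

\bibitem[Ve]{Ve}
W. A. Veech,
{\it The metric theory of interval exchange transformations I. Generic
spectral properties},
Amer. J. Math. {\bf 106} (1984), 1331--1359.

\end{thebibliography}

\end{document}
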